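\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Short proofs for weak interpretability logic with persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\IL}{\mathbf{IL}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ILmP}{\mathbf{IL}^-(\mathbf{P})}
\newcommand{\ILmPs}{\mathbf{IL}^-(\mathbf{P})_{\mathrm{seq}}}
\newcommand{\G}[1]{\mathbf{L#1}}
\newcommand{\J}[1]{\mathbf{J#1}}
\newcommand{\R}[1]{\mathbf{R#1}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
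\newcommand{\num}[1]{\overline{#1}}
\newcommand{\FTT}[1]{f_{\tau_0, \tau_1}(#1)}
\newcommand{\FRS}[1]{f_{\tau_R, \tau_S}(#1)}

\begin{document}

\maketitle

\begin{abstract}
Iwata, Kurahashi, and Okawa proved cut elimination, the finite frame property, and uniform arithmetical completeness for the weak interpretability logic with the persistence principle.
We give short proofs of these theorems.
Firstly, we obtain the first two together from one construction of countermodels.
Secondly, we prove the third without a Solovay function: the worlds of a model are represented by iterated consistency statements, and its relations by adding a single axiom to a numeration.
Finally, the same argument answers their question on the arithmetical completeness of two fusions of modal logics.
\end{abstract}

\section{Introduction}

Interpretability logics extend the provability logic $\GL$ by a binary operator $\rhd$ (see Visser~\cite{Vis90}).
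Kurahashi and Okawa~\cite{KO21} isolated a weak base system $\IL^-$, and Iwata, Kurahashi, and Okawa~\cite{IKO22} studied its extension $\ILmP$ by the persistence principle $A \rhd B \to \Box(A \rhd B)$.
They established cut elimination for a sequent calculus, and hence Craig interpolation~\cite[Theorems 3.7 and 3.9]{IKO22}, and completeness for finite simplified frames~\cite[Theorems 4.12 and 5.6]{IKO22}.
Their paper culminates in the uniform arithmetical completeness theorem~\cite[Theorem 5.3]{IKO22}: over any consistent recursively enumerable extension of $\PA$, the logic $\ILmP$ is realized exactly by one pair of $\Sigma_2$ numerations satisfying the L\"ob condition and one arithmetical interpretation.

In~\cite{IKO22}, cuts are eliminated syntactically by a modification of Borga's argument~\cite{Bor83}, which places a second double induction inside the usual one.
Modal completeness is proved separately.
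A canonical model is built using two lemmas of~\cite{KO21}, then unravelled, and then copied into levels.
The resulting models are embedded into arithmetic by a Solovay function together with three lemmas adapted from Kurahashi~\cite{Kur18b}.
Our purpose is to prove the same theorems with none of these steps.
No result of~\cite{IKO22}, \cite{KO21}, or~\cite{Kur18b} is assumed.

In Section~\ref{Sec_Pre}, we recall the logic and its frames.
In Section~\ref{Sec_CE}, we construct a finite countermodel directly from a sequent having no cut-free proof.
This gives cut elimination and modal completeness at once, and the countermodel already has the form needed in arithmetic.
Semantic proofs of cut elimination for $\GL$ are due to Sambin and Valentini~\cite{SV82} and Avron~\cite{Avr84}, and we follow their pattern.
Our choice of principal formulas is a sequent analogue of the critical successors of de Jongh and Veltman~\cite{DeJVel90}.
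Unlike the proof in~\cite{IKO22}, ours does not supply reduction steps for cuts.

In Section~\ref{Sec_AC}, we prove the uniform arithmetical completeness theorem, which is our main goal.
The idea of a $\Sigma_2$ numeration whose axioms depend on the current world is Kurahashi's~\cite{Kur18a,Kur18b}.
In that work, in~\cite{IKO22}, and in the recent paper of Kogure and Kurahashi~\cite{KK26}, the current world is the limit of a Solovay function~\cite{Sol76}.
Our observation is that this function is unnecessary.
Since the numeration can discard unwanted successors, it is enough to start with \emph{some} relation containing the given ones, and for acyclic models we may take the order $>$ on $\omega$.
For this order, L\"ob's theorem shows that the sentences $\Box^{n+1}\bot \land \neg \Box^n \bot$, familiar from the closed fragment of $\GL$ (see~\cite{Boo93}), serve as worlds.

There are other alternatives to Solovay's original argument.
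Pakhomov~\cite{Pak17} treats $\GL$ and the standard provability predicate by combining iterated consistency statements with a theorem on injecting inconsistencies; he also describes there an earlier treatment of extensions of $\GL$ by provability-like predicates that are not $\Sigma_1$~\cite{Pak16}.
Becker and Sierra Miranda~\cite{BS26} apply Solovay's construction to failed proof searches.

In Section~\ref{Sec_CR}, we note that our argument also settles~\cite[Problem 6.1]{IKO22}.

\section{Weak interpretability logic and simplified frames}\label{Sec_Pre}

In this section, we fix the definitions, which are those of~\cite{KO21,IKO22} except for the term `special'.
Formulas are built from propositional variables and $\bot$ by $\neg, \land, \lor, \to, \Box$, and $\rhd$.
The logic $\ILmP$ has the following axioms:
\begin{description}
	\item [L1] all tautologies;
	\item [L2] $\Box(A \to B) \to (\Box A \to \Box B)$;
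	\item [L3] $\Box(\Box A \to A) \to \Box A$;
	\item [J3] $(A \rhd C) \land (B \rhd C) \to (A \lor B) \rhd C$;
	\item [J6] $\Box A \leftrightarrow (\neg A) \rhd \bot$;
	\item [P] $A \rhd B \to \Box(A \rhd B)$.
\end{description}
Its rules are Modus Ponens, Necessitation, and
\[
	\R{1}\ \ \dfrac{A \to B}{C \rhd A \to C \rhd B}, \qquad \R{2}\ \ \dfrac{A \to B}{B \rhd C \to A \rhd C}.
\]
These rules permit replacement of provably equivalent subformulas.
So by $\J{6}$, every formula is provably equivalent to a $\Box$-free formula with the same variables.

\begin{defn}
A \textit{simplified frame} is a triple $(W, R, S)$, where $R$ and $S$ are binary relations on a non-empty set $W$, and $R$ is transitive and conversely well-founded.
In a model on this frame, $\Box$ is interpreted by $R$ as usual, and
\[
	w \Vdash A \rhd B :\iff \forall x \bigl(w R x \ \&\ x \Vdash A \Rightarrow \exists y (x S y \ \&\ y \Vdash B)\bigr).
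\]
We call the frame, and any model on it, \textit{special} if $W$ is finite, $R \cup S$ has no cycles, and there are no $x, y, z$ with $x S y S z$.
\end{defn}

In a special frame, $S$ is vacuously transitive and $R \cup S$ is conversely well-founded.
Thus special frames meet the requirements of both Theorem 4.12 and Theorem 5.6 of~\cite{IKO22}.

\begin{prop}\label{Sound}
Every theorem of $\ILmP$ is valid in all simplified frames.
\end{prop}
\begin{proof}
The axioms and rules of $\GL$ are sound for $(W, R)$.
The clause for $\rhd$ immediately gives $\J{3}$, $\J{6}$, $\R{1}$, and $\R{2}$.
It says that all $R$-successors of $w$ have a property not depending on $w$, so $\PP$ follows from the transitivity of $R$.
\end{proof}

\section{Proof theoretic and relational semantic aspects}\label{Sec_CE}

This section has three subsections.
The first recalls the sequent calculus of~\cite{IKO22}, the second contains the countermodel construction, and the third derives interpolation.

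\subsection{The sequent calculus}

A \textit{sequent} $\Gamma \Rightarrow \Delta$ is a pair of finite sets of $\Box$-free formulas.
A \textit{$\rhd$-formula} is a formula of the form $A \rhd B$.

\begin{defn}
The system $\ILmPs$ has the initial sequents $A \Rightarrow A$ and $\bot \Rightarrow$, the weakening rules, Gentzen's classical rules for $\neg, \land, \lor, \to$, the cut rule, and the rule
\[
	\dfrac{\Omega, A \rhd B, A \Rightarrow \{X_i \mid i < n\} \qquad \langle Y_i \Rightarrow B \rangle_{i < n}}{\Omega \Rightarrow A \rhd B}\ (\rhd_\PP).
\]
Here $n \geq 0$, and $\Omega$ is a set of $\rhd$-formulas containing the \textit{principal formulas} $X_i \rhd Y_i$ ($i < n$).
\end{defn}

\begin{prop}\label{SeqHil}
If $\Gamma \Rightarrow \Delta$ is provable in $\ILmPs$, then $\ILmP \vdash \bigwedge \Gamma \to \bigvee \Delta$.
\end{prop}
\begin{proof}
Only $(\rhd_\PP)$ needs attention.
Write $G$, $X$, and $D$ for $\bigwedge \Omega$, $\bigvee_{i<n} X_i$, and $A \rhd B$, and suppose that $\ILmP$ proves $G \land D \land A \to X$ and each $Y_i \to B$.
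By $\R{1}$ and $\J{3}$, it proves $G \to X \rhd B$.
(If $n = 0$, then $\bot \rhd B$ follows from $\Box \neg \bot$ by $\J{6}$, $\R{2}$, and $\R{1}$.)
By $\PP$, it proves $G \to \Box G$, and hence $G \land \Box D \to \Box(A \to X)$.
By $\J{6}$ and $\R{1}$, the formula $\Box(A \to X)$ implies $(\neg(A \to X)) \rhd B$.
Since $A \to X \lor \neg(A \to X)$ is a tautology, $\J{3}$ and $\R{2}$ now yield $G \land \Box D \to D$.
Using $G \to \Box G$ again, we get $\Box(G \to D) \to (G \to D)$, and $G \to D$ follows by Necessitation and $\G{3}$.
\end{proof}

\subsection{Cut elimination and modal completeness}

A point \textit{refutes} $\Gamma \Rightarrow \Delta$ if it forces all members of $\Gamma$ and no member of $\Delta$.
A \textit{root} is a point that has no $R$-predecessor and occurs in no pair belonging to $S$.

\begin{lem}\label{Counter}
If $\Gamma \Rightarrow \Delta$ has no cut-free proof, then it is refuted at a root of some special model.
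\end{lem}
\begin{proof}
We use induction on the lexicographically ordered triple $(d, e, c)$.
Here $d$ is the greatest nesting depth of $\rhd$ in the sequent, $e$ is the number of $\rhd$-formulas that are subformulas of the sequent but not members of $\Gamma$, and $c$ is the number of occurrences of Boolean connectives in the sequent.

Suppose that a member of $\Gamma$ or $\Delta$ has a Boolean main connective.
Replacing it by its immediate subformulas in the usual way gives one or two sequents from which $\Gamma \Rightarrow \Delta$ follows without cut, and any point refuting one of them refutes $\Gamma \Rightarrow \Delta$.
One of them has no cut-free proof.
As $d$ and $e$ do not increase and $c$ decreases, the induction hypothesis applies.

So assume that $\Gamma$ and $\Delta$ contain only variables, $\bot$, and $\rhd$-formulas.
We have $\bot \notin \Gamma$ and $\Gamma \cap \Delta = \varnothing$, because the sequent has no cut-free proof.
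Let $\Omega$ be the set of $\rhd$-formulas in $\Gamma$.
For each $D = A \rhd B$ in $\Delta$, put
\[
	\Omega_D := \{X \rhd Y \in \Omega \mid Y \Rightarrow B \text{ has a cut-free proof}\}.
\]
The induction hypothesis supplies the following special models.
\begin{itemize}
	\item A model with a root $v_D$ refuting $\Omega, D, A \Rightarrow \{X \mid X \rhd Y \in \Omega_D\}$.
	Indeed, a cut-free proof of this sequent would give one of $\Gamma \Rightarrow \Delta$ by $(\rhd_\PP)$ and weakening.
	Its $d$ is no greater, and its $e$ is smaller because $D \notin \Gamma$.
	\item For each $E = X \rhd Y$ in $\Omega \setminus \Omega_D$, a model with a root $u_{D,E}$ refuting $Y \Rightarrow B$.
	Indeed, this sequent has no cut-free proof and its $d$ is smaller.
\end{itemize}
Take the disjoint union of all these models, and add a point $w$ forcing exactly the variables in $\Gamma$.
Let $w$ be $R$-related to each $v_D$ and to all its $R$-successors, and add the pairs $(v_D, u_{D,E})$ to $S$.

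The relation $R$ remains transitive.
New pairs lead only from $w$ to models of the first kind and from these to models of the second kind, so no cycle arises.
No $v_D$ has an $S$-predecessor and no $u_{D,E}$ has an $S$-successor.
Hence the new model is special and $w$ is a root.
Each old point keeps its $R$-successors, and these keep their $S$-successors, since no $v_D$ is an $R$-successor of an old point.
By induction on formulas, forcing at old points is therefore unchanged.

It remains to check the $\rhd$-formulas at $w$.
If $D = A \rhd B \in \Delta$, then $w R v_D$ and $v_D \Vdash A$, while the $S$-successors of $v_D$ are the points $u_{D,E}$, none of which forces $B$.
So $w \nVdash D$.
Next let $E = X \rhd Y \in \Omega$, $w R x$, and $x \Vdash X$.
If $v_D R x$ for some $D$, then $x$ has an $S$-successor forcing $Y$, because $v_D \Vdash E$.
Otherwise $x = v_D$ for some $D$.
Then $v_D \Vdash X$ implies $E \notin \Omega_D$, and $u_{D,E}$ is an $S$-successor of $x$ forcing $Y$.
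So $w \Vdash E$.
\end{proof}

\begin{thm}[Cut elimination and modal completeness]\label{CE}
The following conditions on a sequent $\Gamma \Rightarrow \Delta$ are equivalent:
\begin{enumerate}
	\item It has a cut-free proof in $\ILmPs$.
	\item It is provable in $\ILmPs$.
	\item $\ILmP \vdash \bigwedge \Gamma \to \bigvee \Delta$.
	\item $\bigwedge \Gamma \to \bigvee \Delta$ is valid in all simplified frames.
	\item $\bigwedge \Gamma \to \bigvee \Delta$ is valid in all special frames.
\end{enumerate}
In particular, a formula is provable in $\ILmP$ if and only if it is valid in all special frames.
\end{thm}
\begin{proof}
The implications $(1 \Rightarrow 2)$ and $(4 \Rightarrow 5)$ are trivial.
The implications $(2 \Rightarrow 3)$, $(3 \Rightarrow 4)$, and $(5 \Rightarrow 1)$ are Proposition~\ref{SeqHil}, Proposition~\ref{Sound}, and Lemma~\ref{Counter}.
For the last assertion, pass to an equivalent $\Box$-free formula.
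\end{proof}

Setting $S_w := \{(x, y) \in S \mid w R x\}$ turns a simplified frame into an $\IL^-$-frame in the sense of~\cite{KO21}, with the same forcing under every valuation.
So completeness for finite $\IL^-$-frames validating $\PP$~\cite[Theorem 4.8]{IKO22} follows as well.

\subsection{Craig interpolation property}

The next corollary is not needed later.
We include its proof by Maehara's method~\cite{Mae61}, which is that of~\cite{IKO22} with two symmetric cases merged.

\begin{cor}
The logic $\ILmP$ has the Craig interpolation property.
\end{cor}
\begin{proof}
By Theorem~\ref{CE}, it suffices to find, for each cut-free proof of $\Gamma_1, \Gamma_2 \Rightarrow \Delta_1, \Delta_2$, a formula $C$ whose variables are common to $\Gamma_1 \cup \Delta_1$ and $\Gamma_2 \cup \Delta_2$, such that $\Gamma_1 \Rightarrow \Delta_1, C$ and $C, \Gamma_2 \Rightarrow \Delta_2$ are provable.
We use induction on the proof; all cases but $(\rhd_\PP)$ are as in classical logic.
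In that case, exchanging the two parts and negating $C$ if necessary, we may assume $A \rhd B \in \Delta_2$.
Let $I := \{i < n \mid X_i \rhd Y_i \in \Gamma_1\}$, and let $J$ consist of the other indices.
The induction hypothesis gives interpolants $C_0$ and $E_i$ ($i \in I$) with provable sequents
\[
	\Gamma_1 \Rightarrow \{X_i\}_{i \in I}, C_0, \qquad C_0, \Gamma_2, A \rhd B, A \Rightarrow \{X_j\}_{j \in J}, \qquad Y_i \Rightarrow E_i, \qquad E_i \Rightarrow B.
\]
Let $C$ be $(\neg C_0) \rhd \bigvee_{i \in I} E_i$, which satisfies the condition on variables.
The rule $(\rhd_\PP)$ with principal formulas $X_i \rhd Y_i$ ($i \in I$) gives $\Gamma_1 \Rightarrow C$.
With principal formulas $C$ and $X_j \rhd Y_j$ ($j \in J$), it gives $C, \Gamma_2 \Rightarrow A \rhd B$.
\end{proof}

\section{Arithmetical semantic aspects}\label{Sec_AC}

In this section, we prove the main theorem.
Fix a consistent recursively enumerable extension $T$ of $\PA$ in the language of arithmetic, and identify its axioms with their G\"odel numbers.
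A formula $\tau(u)$ is a \textit{numeration} of $T$ if, for all $n$, we have $n \in T \iff \PA \vdash \tau(\num{n})$.
The formula $\PR_\tau(x)$ expresses provability from the sentences satisfying $\tau$, and $\Con_{\tau + \psi}$ expresses the consistency of these sentences together with $\psi$.
As usual, $\gn{\varphi(\dot{x})}$ denotes the G\"odel number of the result of substituting the $x$-th numeral into $\varphi$.

\begin{fact}[Feferman~\cite{Fef60}]\label{DC}
Let $\tau$ be a numeration of $T$.
\begin{enumerate}
	\item If $T \vdash \varphi(\vec{x})$, then $\PA \vdash \PR_\tau(\gn{\varphi(\dot{\vec{x}})})$.
	\item $\PA$ proves that $\PR_\tau$ is closed under logical consequence.
	\item If $\varphi(\vec{x})$ is $\Sigma_1$, then $\PA \vdash \varphi(\vec{x}) \to \PR_\tau(\gn{\varphi(\dot{\vec{x}})})$.
	\item If $\tau$ is $\Sigma_1$, then so is $\PR_\tau$, up to equivalence in $\PA$.
\end{enumerate}
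\end{fact}

We also use the deduction theorem formalized in $\PA$.
For example, $\PA$ proves $\Con_{\tau + \psi} \leftrightarrow \neg \PR_\tau(\gn{\neg \psi})$.
A numeration $\tau$ satisfies the \textit{L\"ob condition} if $\PA \vdash \PR_\tau(\gn{\varphi}) \to \PR_\tau(\gn{\PR_\tau(\gn{\varphi})})$ for all formulas $\varphi$.
Every $\Sigma_1$ numeration does so.
This condition yields the formalized L\"ob theorem $\PA \vdash \PR_\tau(\gn{\PR_\tau(\gn{\varphi}) \to \varphi}) \to \PR_\tau(\gn{\varphi})$ for sentences $\varphi$ (see~\cite[Chapter 3]{Boo93}).

An \textit{arithmetical interpretation} $f$ assigns sentences to propositional variables.
Given numerations $\tau_0$ and $\tau_1$, its extension $f_{\tau_0, \tau_1}$ sends $\bot$ to $0 = 1$, commutes with the Boolean connectives, and satisfies
\begin{align*}
	\FTT{\Box A} & :\equiv \PR_{\tau_0}(\gn{\FTT{A}}), \\
	\FTT{A \rhd B} & :\equiv \PR_{\tau_0}(\gn{\FTT{A} \to \Con_{\tau_1 + \FTT{B}}}).
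\end{align*}

\begin{prop}\label{AS}
If $\tau_0$ satisfies the L\"ob condition and $\ILmP \vdash A$, then $\PA \vdash \FTT{A}$ for every $f$.
\end{prop}
\begin{proof}
Fact~\ref{DC} and L\"ob's theorem for $\tau_0$ cover the axioms and rules of $\GL$, and also $\J{3}$ and $\R{2}$.
The translation of $\PP$ is an instance of the L\"ob condition.
For $\J{6}$, note that $\PA$ refutes $\Con_{\tau_1 + (0=1)}$.
For $\R{1}$, note that $\PA \vdash \varphi \to \psi$ implies $\PA \vdash \Con_{\tau_1 + \varphi} \to \Con_{\tau_1 + \psi}$.
\end{proof}

\begin{thm}[Uniform arithmetical completeness, {\cite[Theorem 5.3]{IKO22}}]\label{AC}
One can choose $\Sigma_2$ numerations $\tau_0$ and $\tau_1$ of $T$, both satisfying the L\"ob condition, and an arithmetical interpretation $f$ so that for every formula $A$,
\[
	\ILmP \vdash A \iff \PA \vdash \FTT{A} \iff T \vdash \FTT{A}.
\]
\end{thm}

We first define the sentences that represent worlds.
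For a formula $\sigma(u)$, let $\iota_0$ be $0 = 1$ and let $\iota_{n+1}$ be $\PR_\sigma(\gn{\iota_n})$.
The following lemma, also used in~\cite{IKO22}, is due to Beklemishev~\cite[Lemma 7]{Bek90} (see also~\cite[Lemma 4.3]{Kur18a}).
It is needed only when $T$ is not $\Sigma_1$-sound, since otherwise any $\Sigma_1$ numeration will do.
We include a proof for convenience.

\begin{lem}\label{Height}
There is a $\Sigma_1$ numeration $\sigma$ of $T$ such that $T \nvdash \iota_n$ for all $n$.
\end{lem}
\begin{proof}
Let $\exists v\, \theta(u, v)$ define $T$ in the standard model $\N$, where $\theta$ is $\Delta_0$, and let $g$ be a primitive recursive enumeration of the theorems of $T$.
By the Fixed Point Lemma, take a $\Sigma_1$ formula $\sigma(u)$ equivalent in $\PA$ to
\[
	\exists v \bigl(\theta(u, v) \land \text{``none of $g(0), \ldots, g(u+v)$ is one of the sentences $\iota_n$''}\bigr).
\]
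Suppose that $g(k)$ is $\iota_n$.
Then $\PA$ proves that $\sigma(u)$ implies $\exists v (u + v < \num{k} \land \theta(u, v))$, and so that $\sigma$ is contained in a fixed finite set $F \subseteq T$.
By the essential reflexivity of $\PA$ (see~\cite{HP93}), for each sentence $\varphi$, the theory $\PA + F$ proves ``if $F \vdash \varphi$, then $\varphi$''.
Thus $T \vdash \iota_{j+1} \to \iota_j$ for all $j$, and $T \vdash \iota_0$, a contradiction.
So $T$ proves no $\iota_n$.
Hence $\sigma$ defines $T$ in $\N$ and, being $\Sigma_1$, is a numeration of $T$.
\end{proof}

Fix such a $\sigma$.
Let $\lambda(x)$ be the $\Sigma_1$ formula $\PR_\sigma(\gn{\iota_x})$, written using the primitive recursive function $n \mapsto \gn{\iota_n}$, and put
\[
	\alpha(x) :\equiv \lambda(x) \land \forall y < x\, \neg \lambda(y).
\]

\begin{lem}\label{Worlds}\leavevmode
\begin{enumerate}
	\item $\PA \vdash \alpha(x) \land \alpha(y) \to x = y$.
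	\item If $m < n$, then $\PA \vdash \alpha(\num{n}) \to \neg \PR_\sigma(\gn{\neg \alpha(\num{m})})$.
	\item For every $m$, the sentence $\alpha(\num{m})$ is consistent with $T$ and false in $\N$.
\end{enumerate}
\end{lem}
\begin{proof}
Clause 1 is clear.
Since $\PA$ proves $\lambda(\num{j}) \leftrightarrow \iota_{j+1}$ and $\iota_j \to \iota_{j+1}$ for each $j$, it proves that $\neg \alpha(\num{m})$ is equivalent to $\PR_\sigma(\gn{\iota_m}) \to \iota_m$.
By L\"ob's theorem,
\[
	\PA \vdash \PR_\sigma(\gn{\neg \alpha(\num{m})}) \to \lambda(\num{m}).
\]
This gives Clause 2.
If $T \vdash \neg \alpha(\num{m})$, it gives $\PA \vdash \iota_{m+1}$, contrary to Lemma~\ref{Height}.
If $\alpha(\num{m})$ is true, then $\iota_{m+1}$ is a true $\Sigma_1$ sentence, so again $\PA \vdash \iota_{m+1}$.
\end{proof}

Next, let $Q$ be any primitive recursive relation on $\omega$ such that $n Q m$ implies $m < n$.
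Represent it by a $\Delta_1(\PA)$ formula $x Q y$ with $\PA \vdash x Q y \to y < x$.
If $Q$ is transitive, we choose a provably transitive formula, for example ``there is a decreasing $Q$-path of positive length from $x$ to $y$''.
Define
\begin{align*}
	\beta_Q(x) & :\equiv \exists y \bigl(x Q y \land \alpha(y)\bigr), \\
	\tau_Q(u) & :\equiv \sigma(u) \lor \exists x \bigl(\alpha(x) \land u = \gn{\beta_Q(\dot{x})}\bigr).
\end{align*}
As $\alpha$ is a conjunction of a $\Sigma_1$ and a $\Pi_1$ formula, $\tau_Q$ is $\Sigma_2$ once put in prenex form.
It follows from $\sigma$, and agrees with $\sigma$ in $\N$ by Lemma~\ref{Worlds}.3.
Since $\PA$ is sound, $\tau_Q$ is a numeration of $T$.
Under the assumption $\alpha(x)$, it adds just one axiom to $\sigma$, by Lemma~\ref{Worlds}.1.
So the deduction theorem gives, for every formula $\varphi$,
\begin{equation}\label{Key}
	\PA \vdash \alpha(x) \to \bigl(\PR_{\tau_Q}(\gn{\varphi}) \leftrightarrow \PR_\sigma(\gn{\beta_Q(\dot{x}) \to \varphi})\bigr).
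\end{equation}

\begin{lem}\label{Lob}
If $Q$ is transitive, then $\tau_Q$ satisfies the L\"ob condition.
\end{lem}
\begin{proof}
Fix $\varphi$.
Let $\psi$ be $\PR_{\tau_Q}(\gn{\varphi})$, and let $\pi(x)$ be the $\Sigma_1$ formula $\PR_\sigma(\gn{\beta_Q(\dot{x}) \to \varphi})$.
By transitivity, $\PA \vdash x Q y \to (\beta_Q(y) \to \beta_Q(x))$.
As $x Q y$ is $\Sigma_1$, Fact~\ref{DC} gives $\PA \vdash x Q y \to \PR_\sigma(\gn{\beta_Q(\dot{y}) \to \beta_Q(\dot{x})})$, and hence $\PA \vdash \pi(x) \land x Q y \to \pi(y)$.
By~(\ref{Key}), $\PA \vdash \alpha(y) \land \pi(y) \to \psi$.
Together these give $\PA \vdash \pi(x) \to (\beta_Q(x) \to \psi)$.
As $\pi$ is $\Sigma_1$, we obtain
\[
	\PA \vdash \pi(x) \to \PR_\sigma(\gn{\beta_Q(\dot{x}) \to \psi}).
\]
Applying~(\ref{Key}) to both sides yields $\PA \vdash \alpha(x) \land \psi \to \PR_{\tau_Q}(\gn{\psi})$.

For the remaining case, reason in $\PA$ and assume $\neg \exists x\, \alpha(x)$ and $\psi$.
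Then $\tau_Q$ coincides with $\sigma$, so $\PR_\sigma(\gn{\varphi})$ holds, and hence so does $\PR_{\tau_Q}(\gn{\PR_\sigma(\gn{\varphi})})$ by Fact~\ref{DC}.3.
Since $\PR_\sigma(\gn{\varphi}) \to \psi$ is a theorem of $\PA$, we get $\PR_{\tau_Q}(\gn{\psi})$.
\end{proof}

We say that a sentence $\varphi$ \textit{represents} a set $X \subseteq \omega$ if $\PA \vdash \alpha(\num{n}) \to \varphi$ for each $n \in X$ and $\PA \vdash \alpha(\num{n}) \to \neg \varphi$ for each $n \notin X$.

\begin{lem}\label{Box}
If $\varphi$ represents $X$, then $\PR_{\tau_Q}(\gn{\varphi})$ represents $\{n \mid \forall m (n Q m \Rightarrow m \in X)\}$.
\end{lem}
\begin{proof}
For each $n$, the sentence $\beta_Q(\num{n})$ is equivalent in $\PA$ to the finite disjunction $\bigvee_{n Q m} \alpha(\num{m})$.
If all $Q$-successors of $n$ lie in $X$, then $\PA$ proves $\beta_Q(\num{n}) \to \varphi$, and so proves $\PR_\sigma(\gn{\beta_Q(\num{n}) \to \varphi})$.
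If $n Q m$ for some $m \notin X$, then $\PA \vdash (\beta_Q(\num{n}) \to \varphi) \to \neg \alpha(\num{m})$.
Since $m < n$, Lemma~\ref{Worlds}.2 then gives $\PA \vdash \alpha(\num{n}) \to \neg \PR_\sigma(\gn{\beta_Q(\num{n}) \to \varphi})$.
In both cases, (\ref{Key}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AC}]
A special model has no cycles, so its points can be numbered $0, \ldots, k$ in such a way that both relations are contained in $>$.
List primitive recursively all special models so numbered in which only finitely many variables are true anywhere, and place them on consecutive intervals of $\omega$.
Their disjoint union is a model $(\omega, R, S, \Vdash)$ in which $R$ and $S$ are transitive, primitive recursive, and contained in $>$.
By Theorem~\ref{CE}, every non-theorem of $\ILmP$ fails at some point of this model.

Let $(\tau_0, \tau_1) := (\tau_R, \tau_S)$.
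These are $\Sigma_2$ numerations of $T$, and they satisfy the L\"ob condition by Lemma~\ref{Lob}.
Let $f(p)$ be $\exists x (\alpha(x) \land x \Vdash p)$, where $x \Vdash p$ is a $\Delta_1(\PA)$ formula for the primitive recursive set $\{n \mid n \Vdash p\}$.

We show by induction that $\FRS{A}$ represents $\{n \mid n \Vdash A\}$.
For variables this follows from Lemma~\ref{Worlds}.1, and the Boolean cases are immediate.
The case of $\Box$ is Lemma~\ref{Box} for $R$.
For $B \rhd C$, Lemma~\ref{Box} for $S$ shows that $\neg \PR_{\tau_S}(\gn{\neg \FRS{C}})$, and hence $\Con_{\tau_S + \FRS{C}}$, represents the set of points having an $S$-successor that forces $C$.
Now apply Lemma~\ref{Box} for $R$ to the sentence $\FRS{B} \to \Con_{\tau_S + \FRS{C}}$.

If $\ILmP \nvdash A$, choose $n$ with $n \nVdash A$.
Then $\PA \vdash \alpha(\num{n}) \to \neg \FRS{A}$, and $T \nvdash \FRS{A}$ by Lemma~\ref{Worlds}.3.
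The other implications follow from Proposition~\ref{AS} and the fact that $T$ extends $\PA$.
\end{proof}

\section{Concluding remarks}\label{Sec_CR}

The construction in Section~\ref{Sec_AC} treats each relation separately, and uses transitivity only for the L\"ob condition.
It therefore applies to bimodal logics too.
The fusions $\GL \otimes \GL$ and $\GL \otimes \K$ are the least normal bimodal logics in which $[0]$ obeys $\GL$ and $[1]$ obeys $\GL$ or $\K$, respectively.
Problem 6.1 of~\cite{IKO22} asks whether they are arithmetically complete when $[k]$ is read as $\PR_{\tau_k}$.
Both are, even uniformly.

\begin{cor}
Let $L$ be $\GL \otimes \GL$ or $\GL \otimes \K$, and let $I$ be $\{0, 1\}$ or $\{0\}$, respectively.
There are $\Sigma_2$ numerations $\tau_0, \tau_1$ of $T$, with $\tau_k$ satisfying the L\"ob condition for $k \in I$, and an arithmetical interpretation under which $T$ proves the translation of a bimodal formula $A$ if and only if $L \vdash A$.
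\end{cor}
\begin{proof}
Soundness follows from Fact~\ref{DC} and L\"ob's theorem.
By the transfer theorem for fusions~\cite{KW91}, each non-theorem $A$ of $L$ fails in a finite model $(W, R_0, R_1, \Vdash)$ in which $R_k$ is transitive and irreflexive for $k \in I$.
We remove cycles from this model.
Take as points the triples $(x, k, n)$ with $x \in W$, $k \in \{0, 1\}$, and $n$ at most the modal depth of $A$, and let $(x, k, n)$ force the same variables as $x$.
The $R'_j$-successors of $(x, k, n)$ are the points $(y, j, m)$ with $x R_j y$, where $m = n$ if $k = j \in I$, and $m = n - 1$ otherwise.

Then $R'_j$ is transitive for $j \in I$.
Along a cycle of $R'_0 \cup R'_1$ the last coordinate would be constant, which would give a cycle of a single $R_j$ with $j \in I$; so there is none.
By induction, $(x, k, n)$ and $x$ agree on formulas of modal depth at most $n$, so $A$ still fails.
Now repeat the proof of Theorem~\ref{AC} with the finite acyclic models whose $k$-th relation is transitive for $k \in I$, using Lemma~\ref{Box} for each box.
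\end{proof}

\end{document}
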